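\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\diag}{diag}

\title{A Finite Difference Proof of the Morse Index Theorem in Semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the semi-Riemannian Morse index theorem of Musso, Pejsachowicz and Portaluri \cite{MPP} by replacing one integral with a Riemann sum. This changes neither of the two indices, and it turns their equality into an elementary fact about symmetric matrices.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $\nu$, and put $I=[0,1]$. A geodesic $\gamma:I\rightarrow M$ is a critical point of the action $\int_0^1 g(\gamma',\gamma')\,dx$ among the paths with the same ends. One calls $t\in(0,1]$ a conjugate instant if the Jacobi equation
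\begin{align*}
\frac{\nabla^2}{dx^2}\xi+R(\gamma',\xi)\gamma'=0
\end{align*}
has a nonzero solution along $\gamma$ with $\xi(0)=0$ and $\xi(t)=0$. For $\nu=0$, Morse's theorem says that the Morse index of $\gamma$ is the number of conjugate instants in $(0,1)$, counted with multiplicity \cite[\S15]{Milnor}. For $\nu>0$ the Morse index is infinite and there may be infinitely many conjugate instants, so both numbers need substitutes.

Index theorems of this kind go back to Helfer \cite{Helfer} and to Piccione and Tausk \cite{PT}. The version treated here is due to Musso, Pejsachowicz and Portaluri \cite{MPP}. It equates the \emph{spectral index}, which is minus the spectral flow of a path of Hessians, with the \emph{conjugate index}, which is the winding number of a determinant formed from solutions of the Jacobi equation. We know of three proofs. The original one uses Green's functions, trace class operators and a perturbation to regular crossings. Waterstraat \cite{W} uses crossing forms and an axiomatic description of spectral flow to express the spectral index as the Chern number of an index bundle, which he then computes in $K$-theory. Portaluri and Wu \cite{PW} allow more general boundary conditions and work with traces of operator valued one-forms. All three pass through the spectral flow of the unbounded Jacobi operators.

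The proof below needs none of these tools. We replace the curvature integral in the Hessians by a Riemann sum. This is a small perturbation in norm, and afterwards the whole spectral flow takes place on the finite dimensional space of polygonal vector fields. There the Hessians are given by block tridiagonal matrices $A_t$, the finite difference versions of the Jacobi operators. Up to a constant factor, $\det(A_t+is)$ is the finite difference approximation of the determinant that defines the conjugate index. Finally, the winding number of $\det(A_t+is)$ counts the eigenvalues of $A_t$ that change sign.

The ingredients are old. Splitting off the fields that vanish at the points of a partition is Morse's device \cite[\S15]{Milnor}. The determinant identity of Lemma \ref{tridiagonal} is the discrete form of the Gelfand--Yaglom formula \cite{GY}; see Forman \cite{Forman}, Molinari \cite[Theorem 2]{Molinari}, and Baranzini and Beschastnyi \cite{BB}, who also compute Morse indices of block tridiagonal matrices. Lemma \ref{winding} is the finite dimensional case of a formula in \cite{MPP,W,PW}, and its proof follows \cite[Section 2]{PW}. Our contribution is the observation that a single discretisation computes both indices, whatever the signature of $g$.

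Section 2 defines the indices and states the theorem. Section 3 contains two short preliminary subsections and then the proof. Apart from textbook analysis, the only facts we take for granted are the basic properties of spectral flow listed in Section 3.1.

\section{The Two Indices and the Index Theorem}
We use the definitions and signs of \cite{W}; as explained there, the conjugate index in \cite{MPP} carries the opposite sign. Let $\gamma:I\rightarrow M$ be a geodesic for which $1$ is not a conjugate instant. Choose a parallel frame $e^1,\ldots,e^n$ along $\gamma$ with Gram matrix $J=\diag(id_{n-\nu},-id_\nu)$, and define symmetric matrices by
\begin{align*}
S_{ij}(x)=g(R(\gamma'(x),e^j(x))\gamma'(x),e^i(x)),\qquad S_t(x)=t^2S(tx),\qquad t,x\in I.
\end{align*}
In this frame, the Hessian belonging to the geodesic $x\mapsto\gamma(tx)$ is the quadratic form
\begin{align}\label{hessian}
q_t(u)=\int_0^1\langle Ju',u'\rangle\,dx-\int_0^1\langle S_tu,u\rangle\,dx,\qquad u\in H:=H^1_0(I,\mathbb{R}^n),
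\end{align}
and its Jacobi equation is $Ju''+S_tu=0$. As $S_0=0$ and $1$ is not conjugate,
\begin{align}\label{nondeg}
Ju''+S_tu=0,\quad u(0)=u(1)=0\quad\text{has only the solution $u=0$ for $t=0,1$.}
\end{align}

We give $H$ the scalar product $\langle u,v\rangle_H=\int_0^1\langle u',v'\rangle\,dx$; any equivalent one leads to the same spectral flow \cite[Section 2]{MPP}. Let $L_t$ be the bounded selfadjoint operator with $q_t(u)=\langle L_tu,u\rangle_H$. The first integral in \eqref{hessian} is represented by pointwise multiplication by $J$, an invertible operator that we also denote by $J$. The second is represented by a compact operator, because $H$ embeds compactly in $L^2$. So $L_t$ is Fredholm of index $0$. Its kernel consists of the solutions of the boundary value problem in \eqref{nondeg}, and hence $L_0$ and $L_1$ are invertible. The \textbf{spectral index} is
\begin{align*}
\mu_{spec}(\gamma)=-\sfl(L),
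\end{align*}
where $\sfl$ stands for spectral flow.

Next put $S_t=S_0$ for $t<0$ and $S_t=S_1$ for $t>1$. Throughout we write $z=t+is\in\mathbb{C}$ and $S_z=S_t+is\cdot id$, and we regard $I$ as a subset of $\mathbb{C}$. Let $b_z(x)$ be the $n\times n$ matrix solution of
\begin{align}\label{ivp}
Jb_z''+S_zb_z=0,\qquad b_z(0)=0,\quad b_z'(0)=J.
\end{align}
It is continuous in $(z,x)$. The following observation is from \cite{MPP}.

\begin{lemma}\label{invertible}
If $z\notin I$, then $\det b_z(1)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $b_z(1)v=0$ with $v\neq0$. Then $u(x)=b_z(x)v$ is a nonzero solution of $Ju''+S_zu=0$ vanishing at $0$ and $1$. Take the Hermitian product of this equation with $u$ and integrate by parts. The imaginary part of the result is $s\int_0^1|u|^2dx=0$. So $s=0$, and \eqref{nondeg} forces $0<t<1$.
\end{proof}

Fix a closed path $c:S^1\rightarrow\mathbb{C}\setminus I$ that winds once around $I$ in the positive sense. If $f$ is a continuous function without zeros on $c(S^1)$, let $w(f)$ be the winding number of $f\circ c$ about $0$. The \textbf{conjugate index} is
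\begin{align*}
\mu_{con}(\gamma)=w(\det b_z(1)).
\end{align*}

\begin{theorem}[\cite{MPP}]\label{MIT}
Every geodesic $\gamma:I\rightarrow M$ of a semi-Riemannian manifold for which $1$ is not a conjugate instant satisfies
\begin{align*}
\mu_{spec}(\gamma)=\mu_{con}(\gamma).
\end{align*}
\end{theorem}

\section{The Proof}

\subsection{Preliminaries I: Spectral Flow and Winding Numbers}
For a selfadjoint operator $A$ on a finite dimensional space, let $n_+(A)$ and $n_-(A)$ be the numbers of its positive and negative eigenvalues, with multiplicity. Spectral flow assigns an integer to each norm continuous path $L_t$, $t\in I$, of bounded selfadjoint Fredholm operators on a real separable Hilbert space such that $L_0$ and $L_1$ are invertible. We use the following standard properties \cite{FPR}.
\begin{enumerate}
\item[(i)] It is invariant under homotopies through such paths.
\item[(ii)] It is additive under orthogonal direct sums, and it vanishes for paths of invertible operators.
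\item[(iii)] In finite dimensions, $\sfl(L)=n_-(L_0)-n_-(L_1)$.
\end{enumerate}
For winding numbers, we use that $w(f_1f_2)=w(f_1)+w(f_2)$, and that $w(f_1)=w(f_2)$ if for every $z\in c(S^1)$ the segment from $f_1(z)$ to $f_2(z)$ misses $0$.

\subsection{Preliminaries II: Two Lemmas on Matrices}

\begin{lemma}\label{winding}
Let $A_t$, $t\in\mathbb{R}$, be a continuous family of real symmetric matrices that is constant and invertible on each of $(-\infty,0]$ and $[1,\infty)$. Then
\begin{align*}
w(\det(A_t+is))=n_+(A_1)-n_+(A_0).
\end{align*}
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_1(t)\leq\lambda_2(t)\leq\ldots$ of $A_t$ are continuous, and $\det(A_t+is)=\prod_j(\lambda_j(t)+is)$. For given $j$, one of the four functions
\begin{align*}
\ell(t)=1,\qquad \ell(t)=-1,\qquad \ell(t)=t-\tfrac12,\qquad \ell(t)=\tfrac12-t
\end{align*}
has the same sign as $\lambda_j(t)$ for all $t\notin I$. Each point of $c$ has $s\neq0$ or $t\notin I$, so the segment from $\lambda_j(t)+is$ to $\ell(t)+is$ misses $0$. Thus $w(\lambda_j(t)+is)=w(\ell(t)+is)$, which equals $0,0,1,-1$ in the four cases. In each case this is the contribution of $\lambda_j$ to $n_+(A_1)-n_+(A_0)$.
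\end{proof}

\begin{lemma}\label{tridiagonal}
Let $N\geq3$, and let $D_1,\ldots,D_{N-1}$ and $B_0,\ldots,B_N$ be complex $n\times n$ matrices such that $B_0=0$ and $B_{k-1}+D_kB_k+B_{k+1}=0$ for $0<k<N$. Let $T$ be the block tridiagonal matrix with $D_1,\ldots,D_{N-1}$ on the diagonal and identity blocks next to it. Then
\begin{align*}
\det T\,\det B_1=(-1)^{n(N-1)}\det B_N.
\end{align*}
\end{lemma}

\begin{proof}
Let $U$ be the identity matrix with its first block column replaced by the column with entries $B_1,\ldots,B_{N-1}$. Then $\det U=\det B_1$, and the recursion gives
\begin{align*}
TU=\begin{pmatrix}0&P\\-B_N&\ast\end{pmatrix}.
\end{align*}
Here $P$ is $T$ without its first block column and last block row, so it is lower triangular with ones on the diagonal. Now take determinants.
\end{proof}

\subsection{Proof of Theorem \ref{MIT}}
Let $N\geq3$, $h=1/N$ and $x_k=kh$. For $t\in\mathbb{R}$, define a symmetric matrix $A_t$ acting on vectors $\mathbf{u}=(u_1,\ldots,u_{N-1})\in(\mathbb{R}^n)^{N-1}$ by
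\begin{align*}
(A_t\mathbf{u})_k=J\,\frac{u_{k+1}-2u_k+u_{k-1}}{h^2}+S_t(x_k)u_k,\qquad\text{where } u_0=u_N=0.
\end{align*}
We show that both indices equal $n_+(A_1)-n_+(A_0)$ when $N$ is large.

\subsubsection*{Step 1: $\mu_{spec}(\gamma)=n_+(A_1)-n_+(A_0)$}
Let $\tilde L_t$ be the selfadjoint operator on $H$ that represents
\begin{align*}
\tilde q_t(u)=\int_0^1\langle Ju',u'\rangle\,dx-h\sum_{k=0}^{N-1}\langle S_t(x_k)u(x_k),u(x_k)\rangle.
\end{align*}
It depends continuously on $t$ and differs from $J$ by an operator of finite rank.

If $\|u\|_H\leq1$, then $|u(x)-u(y)|\leq|x-y|^{1/2}$ and $|u(x)|\leq1$. So the functions $\langle S_tu,u\rangle$, for $t\in I$ and $\|u\|_H\leq1$, are uniformly equicontinuous, and their Riemann sums converge uniformly to their integrals. This means that
\begin{align*}
\|\tilde L_t-L_t\|=\sup_{\|u\|_H\leq1}|\tilde q_t(u)-q_t(u)|\longrightarrow0\qquad\text{as } N\rightarrow\infty.
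\end{align*}
The operators $(1-r)L_t+r\tilde L_t$, $r\in I$, are compact perturbations of $J$, and for large $N$ they are therefore invertible at $t=0,1$. By (i), $\sfl(L)=\sfl(\tilde L)$.

Let $E\subset H$ consist of the functions that are affine on each $[x_k,x_{k+1}]$, and let $F\subset H$ consist of those that vanish at every $x_k$. Linear interpolation gives $H=E\oplus F$. The sum is orthogonal, since on each $[x_k,x_{k+1}]$ the derivative of $u\in E$ is constant and that of $v\in F$ has mean zero. The Riemann sum involves only the values at the $x_k$, so $\tilde L_tv=Jv$ for $v\in F$. Hence $\tilde L_t$ maps $F$ isomorphically onto itself and, being selfadjoint, preserves $E$. By (ii), $\sfl(\tilde L)=\sfl(\tilde L|_E)$.

Identify $u\in E$ with the vector $\mathbf{u}$ of its values $u_k=u(x_k)$. Summation by parts yields
\begin{align*}
\tilde q_t(u)=\frac1h\sum_{k=0}^{N-1}\langle J(u_{k+1}-u_k),u_{k+1}-u_k\rangle-h\sum_{k=0}^{N-1}\langle S_t(x_k)u_k,u_k\rangle=-h\langle A_t\mathbf{u},\mathbf{u}\rangle.
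\end{align*}
Thus $A_0$ and $A_1$ are invertible, and $n_-(\tilde L_t|_E)=n_+(A_t)$. By (iii), $-\sfl(L)=n_+(A_1)-n_+(A_0)$.

\subsubsection*{Step 2: $\mu_{con}(\gamma)=w(\det B_N)$}
Let the matrices $B_k=B_k(z)$ solve the finite difference version of \eqref{ivp}:
\begin{align}\label{recursion}
B_0=0,\qquad B_1=hJ,\qquad B_{k+1}-2B_k+B_{k-1}=-h^2JS_z(x_k)B_k,\quad 0<k<N.
\end{align}
Integrating \eqref{ivp} twice and summing \eqref{recursion} twice, we find for $0\leq k\leq N$
\begin{align*}
b_z(x_k)&=x_kJ-\int_0^{x_k}(x_k-y)JS_z(y)b_z(y)\,dy,\\
B_k&=x_kJ-h\sum_{j=0}^{k-1}(x_k-x_j)JS_z(x_j)B_j.
\end{align*}
The function $(x-y)JS_z(y)b_z(y)$ is uniformly continuous for $z\in c(S^1)$ and $x,y\in I$. Hence the integral differs from its left Riemann sum by at most some $\varepsilon_N$ that is independent of $z$ and $k$ and tends to $0$. Let $C$ bound $\|S_z(y)\|$ for these $z$ and $y$. Subtracting the two equations, we see that the errors $\delta_k=\|B_k-b_z(x_k)\|$ satisfy
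\begin{align*}
\delta_k\leq\varepsilon_N+Ch\sum_{j=0}^{k-1}\delta_j,\qquad\text{so by induction}\qquad \delta_k\leq\varepsilon_N(1+Ch)^k\leq\varepsilon_Ne^C.
\end{align*}
In particular $\det B_N\rightarrow\det b_z(1)$ uniformly on $c(S^1)$. The limit has no zeros there by Lemma \ref{invertible}. So for large $N$ we have $|\det B_N-\det b_z(1)|<|\det b_z(1)|$ on $c(S^1)$, and the two winding numbers agree.

\subsubsection*{Step 3: $w(\det B_N)=n_+(A_1)-n_+(A_0)$}
Take $N$ large enough for Steps 1 and 2. By \eqref{recursion}, Lemma \ref{tridiagonal} applies with $D_k=h^2JS_z(x_k)-2\,id$, and then
\begin{align*}
T=h^2\diag(J,\ldots,J)\,(A_t+is).
\end{align*}
Since $B_1=hJ$, it follows that $\det B_N=\kappa\det(A_t+is)$ with a constant $\kappa\neq0$ independent of $z$. The matrices $A_0$ and $A_1$ are invertible by Step 1, so Lemma \ref{winding} applies. Altogether,
\begin{align*}
\mu_{con}(\gamma)=w(\det B_N)=w(\det(A_t+is))=n_+(A_1)-n_+(A_0)=\mu_{spec}(\gamma),
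\end{align*}
and Theorem \ref{MIT} is proved.\qed

\begin{rem}
The proof uses only that $S_t(x)$ is symmetric, is continuous in $(t,x)$ and satisfies \eqref{nondeg}. It therefore also covers the perturbed geodesics of \cite{MPP}.
\end{rem}

\end{document}
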